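\documentclass{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\def\RR{\mathcal R}
\def\SS{\mathcal S}
\def\QQ{\mathcal Q}
\def\OO{\mathcal O}
\def\mm{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Non-oscillating solutions: twisting vs o-minimality]{Non-oscillating solutions of definable ODEs in any dimension and dichotomy twisting versus o-minimality}
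\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a non-oscillating solution of a system $y'=F(t,y)$ of any number of equations, with $F$ definable in a polynomially bounded o-minimal structure. We prove that either a solution of the variational equation along $\g$ spirals in a definable plane projection, or $\g$ and all solutions of the variational equation are definable in an o-minimal structure. This structure can be chosen independently of $F$ and $\g$. In particular, a trajectory of an analytic vector field, taken together with its linearized flow, is o-minimal if and only if it is non-oscillating. The proof combines a finiteness theorem of Khovanskii type in arbitrary codimension with a uniformization of the system along $\g$.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\RR$ be an o-minimal expansion of the real field, and let
\begin{equation}\label{SF}\tag{$S_F$}
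y'=F(t,y),\qquad y\in\R^n,
\end{equation}
be a system whose right-hand side is a $C^1$ map on an open set $\Omega\subset\R^{1+n}$, definable in $\RR$ with parameters. By a \emph{solution} we mean the germ of a solution at $t=+\infty$, and ``ultimately'' means for large $t$. A solution $\g$ is \emph{non-oscillating} if its graph is ultimately inside or ultimately outside each definable set. The germs $\varphi(t,\g(t))$, with $\varphi$ definable, then form a Hardy field $L_\g$. The basic example, with $\RR=\R_{an}$, is a trajectory of an analytic vector field which tends to a point and does not oscillate with respect to subanalytic sets. (The time variable is harmless here, since $t-\varphi(\g(t))$ is ultimately monotone.) We study when non-oscillation implies the much stronger property that $\g$ is definable in an o-minimal expansion of $\RR$.

For $n=1$ it always does, by Khovanskii's theory \cite{Kho} and the theorems of A. Wilkie \cite{Wil} and P. Speissegger \cite{Spe}. These results rest on the fact that a hypersurface separates the space, and they do not extend as they stand: J.-P. Rolin, F. Sanz and R. Sch\"afke \cite{RSS} give an analytic counterexample with $n=4$. They also prove o-minimality for certain irregular singular systems, under hypotheses on the eigenvalues and on the Stokes phenomena. For $n=2$, F. Cano, R. Moussu and F. Sanz \cite{CMS} show that a pencil of non-oscillating trajectories of an analytic vector field is either interlaced or separated. O. Le Gal, F. Sanz and P. Speissegger prove o-minimality for non-interlaced linear systems of two equations \cite{LSS1} and for each single trajectory of an interlaced pencil \cite{LSS2}; they leave open the separated nonlinear case. Still for $n=2$, O. Le Gal, M. Matusinski and F. Sanz S\'anchez \cite{LMS} prove that two solutions with flat contact, one of which has regular separation, are interlaced or generate a Hardy field. They put forward the principle that relative oscillation can only come from infinite twisting.

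We prove an infinitesimal form of this principle in every dimension, without regular separation, and with o-minimality as the conclusion.

\begin{definition}\label{def:twisted}
Let $\g$ be a non-oscillating solution of \eqref{SF}, with variational equation
\begin{equation}\label{V}\tag{$V_\g$}
u'=D_yF(t,\g(t))\,u .
\end{equation}
\begin{enumerate}
\item We say that $\g$ is \emph{twisted} if there are a solution $u$ of \eqref{V} and a $2\times n$ matrix $P$ over $L_\g$ such that the plane curve $Pu$ ultimately avoids the origin and its argument tends to $+\infty$ or $-\infty$.
\item A solution $\delta$ has \emph{flat contact} with $\g$ if, for each positive $g\in L_\g$, we have ultimately $|\delta-\g|\le g$.
\end{enumerate}
\end{definition}

With $x=1/t$, regular separation in \cite{LMS} means that $\g$ is non-oscillating and each positive element of $L_\g$ exceeds a power of $x$. In that case (2) is the flat contact of that paper. By Zorn's Lemma, $\RR$ has maximal o-minimal expansions. Our main result is the following.

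\begin{theorem}\label{th:main}
Let $\RR$ be polynomially bounded and let $\SS$ be any maximal o-minimal expansion of $\RR$. Let $\g$ be a non-oscillating solution of \eqref{SF}, with $n$ arbitrary. Then exactly one of the following holds:
\begin{enumerate}
\item $\g$ is twisted;
\item $\g$ and all the solutions of \eqref{V} are definable in $\SS$.
\end{enumerate}
In the second case, if $F$ is of class $C^{n+1}$, every solution having flat contact with $\g$ is also definable in $\SS$.
\end{theorem}

Thus all untwisted solutions of all systems \eqref{SF} belong to one o-minimal structure, as Pfaffian functions do. Moreover, the gap between Hardy fields and o-minimality disappears after one linearization. Indeed, if $U$ is a fundamental matrix of \eqref{V} and $(\g,U)$ is non-oscillating, then the coordinates of any $Pu$ have an ultimate sign, and $\g$ is not twisted. This gives:

\begin{corollary}\label{cor:hardy}
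Let $\RR$ be polynomially bounded, $\g$ a solution of \eqref{SF} and $U$ a fundamental matrix of \eqref{V}. Then $(\g,U)$ is definable in an o-minimal expansion of $\RR$ if and only if it is non-oscillating.
\end{corollary}

A twisted solution, taken alone, may or may not be o-minimal. Both cases occur in \cite{RSS}, and we do not decide between them.

The source of o-minimality is the next result, which holds over any o-minimal structure and does not assume non-oscillation.

\begin{definition}\label{def:levinson}
A system $z'=\Phi(t,z)$ on $(T,+\infty)\times(-3,3)^n$ is a \emph{Levinson system} if $\Phi$ and its $z$-derivatives up to order $n+1$ are continuous, and if an integrable function of $t$ bounds the off-diagonal entries of $D_z\Phi$ and all $z$-derivatives of $\Phi$ of orders $2,\dots,n+1$.
\end{definition}

\begin{theorem}\label{th:levinson}
Let $z'=\Phi(t,z)$ be a Levinson system definable in an o-minimal expansion $\SS$ of the real field. Each solution which tends to $0$ is definable in an o-minimal expansion of $\SS$.
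\end{theorem}

We prove Theorem \ref{th:levinson} in Section \ref{sec:levinson}. The main step is a Rolle-type bound for intersections of hypersurfaces whose tangent hyperplanes are only close to definable ones.

In Section \ref{sec:linear} we study linear systems over $L_\g$. In Section \ref{sec:charts} we put the system in triangular form at each growth scale of $L_\g$. This plays the role of the reduction of singularities along non-oscillating trajectories obtained in dimension three by F. Cano, R. Moussu and J.-P. Rolin \cite{CMR}; for algebraic vector fields in any dimension, see \cite[Appendix C]{Ent}. We do not use these results.

In Section \ref{sec:proof} we prove Theorem \ref{th:main}, by approximating $\g$ with $\SS$-definable germs one scale after another. Section \ref{sec:examples} strengthens the dichotomy of \cite{LMS} and gives examples.

\section{Proof of Theorem \ref{th:levinson}.}\label{sec:levinson}

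In this section, definable means definable in $\SS$. We use cell decomposition and triangulation, in their uniform versions for families \cite{vdD}. The norm $|\cdot|$ is the maximum norm.

\subsection{A Rolle-type bound in arbitrary codimension.}

Let $\omega=(\omega_1,\dots,\omega_k)$ be continuous $1$-forms on a $C^1$ manifold $X$, and $0<\eps<1$. A $C^1$ map $u:X\to\R^k$ is \emph{$\eps$-adapted} to $\omega$ if for each $p\in X$ and each $i$ there is $\mu>0$ such that
\[
|\mu\,du_i(v)-\omega_i(v)|\le\eps|\omega(v)|\qquad\text{for all }v\in T_pX .
\]
No definability of $u$ and no bound on $\mu$ are required. Note that $\ker du=\ker\omega$. If $\omega$ is a coframe, then $u$ is a local diffeomorphism which preserves the orientation given by $\omega$.

\begin{proposition}\label{prop:rolle}
Let $(X_a,\omega_a)$ be a definable family of $k$-dimensional $C^1$ submanifolds of a Euclidean space, with continuous coframes. There are $\eps>0$ and $B$ such that, for every $a$, the fibers of every $\eps$-adapted map $u:X_a\to\R^k$ have at most $B$ points.
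\end{proposition}

We need a combinatorial lemma. For $I\subset\{1,\dots,k\}$, let $Q_I\subset\R^k$ be the oriented closed orthant spanned by the basis vectors $e_i$, $i\in I$, with $Q_\emptyset=\{0\}$. The $Q_I$ generate over $\mathbb Z$ a chain complex $\QQ$, graded by $|I|$. It is contractible, being a shift of the augmented chain complex of a simplex. Given a linear subspace $T\subset\R^k$ and $c>0$, we say that a chain is \emph{$c$-free for $T$} if each $Q_I$ occurring in it satisfies
\[
\max_{i\notin I}|v_i|\ge c|v|\qquad\text{for all }v\in T,
\]
where $\max\emptyset=0$.

\begin{lemma}\label{lem:fill}
Let $0\le j<k$, let $b\in\QQ_j$ be a cycle and $c>0$. There are $c'>0$ and finitely many chains $a$ with $\partial a=b$ such that, whenever $\dim T=k-j-1$ and $b$ is $c$-free for $T$, one of them is $c'$-free for $T$.
\end{lemma}
\begin{proof}
Fix such a $T$. The sets $I$ with $T\cap\R^I=0$ are the independent sets of the matroid of the vectors $e_i$ in $\R^k/T$, which has rank $j+1$. The reduced homology of its independence complex vanishes in degrees less than $j$ \cite{Bjo}. So $b=\partial a$ with $a$ made of such sets. For some $c'>0$, the chain $a$ is $c'$-free for all subspaces near $T$. We conclude by compactness of the set of $T$ for which $b$ is $c$-free.
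\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rolle}]
We use induction on $k$, the case $k=0$ being uniform finiteness. Write $X=X_a$, and take finitely many points of one fiber of $u$. For large $R$, they are interior in $X$ to the compact set
\[
K=\{p\in X;\ |p|\le R,\ \mathrm{dist}(p,\overline X\setminus X)\ge1/R\}.
\]
Triangulate $K$, let $C_*$ be its simplicial chain complex, and let $[K]$ be the sum of the $k$-simplices oriented by $\omega$. Everything constructed in the next claim is independent of $u$ and uniform in $(a,R)$. In particular the number of simplices is bounded, and all sets range over finitely many definable families. A property holds \emph{generically} on a simplex if it holds off a closed definable subset of smaller dimension.

\begin{claim}\label{cla:chains}
After subdivision, there are $\alpha_j=\sum_\sigma\sigma\otimes a_\sigma\in C_{k-j}\otimes\QQ_j$, for $0\le j\le k$, such that
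\[
\alpha_0=[K]\otimes Q_\emptyset,\qquad(\partial\otimes1)\alpha_{j}=(1\otimes\partial)\alpha_{j+1},
\]
and $a_\sigma$ is $c_j$-free for $\omega(T_p\sigma)$ generically on $\sigma$. The constants $c_j>0$, and a finite set containing all the $a_\sigma$, depend only on the family.
\end{claim}
\begin{proof}
These properties are preserved by subdivision. Given $\alpha_j$ with $j<k$, write $(\partial\otimes1)\alpha_j=\sum_\rho\rho\otimes b_\rho$. The $b_\rho$ range over a fixed finite set. They are cycles: this is trivial for $j=0$, and otherwise $(\partial\otimes\partial)\alpha_j=(\partial^2\otimes1)\alpha_{j-1}=0$.

Generically on $\rho$, Whitney's condition (a) holds with respect to the generic part of each adjacent $\sigma$ \cite{Loi}. Since $\omega$ is a continuous coframe on $K$, the space $\omega(T_p\rho)$ is then contained in a limit of spaces for which $a_\sigma$ is $c_j$-free. Hence $b_\rho$ is $c_j$-free for $\omega(T_p\rho)$. Apply Lemma \ref{lem:fill}, and subdivide so that the same filling $a_\rho$ of $b_\rho$ works generically on each new simplex $\rho$. This defines $\alpha_{j+1}$.
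\end{proof}

Choose $y\in\R^k$ outside all the sets $u(Z)-Q_I$ with $\dim Z+|I|<k$, where $Z$ is a simplex or one of the exceptional sets of the claim. These sets have measure zero, so $y$ can be taken arbitrarily close to the given value of $u$. As $u$ is a local diffeomorphism, it suffices to bound the cardinality of $K\cap u^{-1}(y)$.

For $\dim\sigma+|I|=k$, let $\langle\sigma\otimes Q_I\rangle$ be the intersection number of $u(\sigma)$ and $y+Q_I$ in $\R^k$. By the choice of $y$ it is well defined, and
\[
\langle\partial\sigma\otimes Q_I\rangle=\pm\langle\sigma\otimes\partial Q_I\rangle\qquad\text{if }\dim\sigma+|I|=k+1,
\]
with a sign which depends only on the dimensions \cite[VII.4]{Dol}. So, with suitable signs, $\langle\cdot\rangle$ vanishes on the boundaries of $C_*\otimes\QQ$. With suitable signs also, $\sum\pm\alpha_j$ is a cycle. It is a boundary since $\QQ$ is contractible. Therefore
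\[
\#\bigl(K\cap u^{-1}(y)\bigr)=|\langle\alpha_0\rangle|\le\sum_{j\ge1}|\langle\alpha_j\rangle| .
\]
If $Q_I$ occurs in $a_\sigma$ and $|I|=j\ge1$, then $(\omega_i)_{i\notin I}$ is a coframe on the generic part of $\sigma$, and $(u_i)_{i\notin I}$ is $(\eps/c_j)$-adapted to it. The number $|\langle\sigma\otimes Q_I\rangle|$ is at most the cardinality of a fiber of this map. For small $\eps$, it is bounded by the induction hypothesis.
\end{proof}

We pass from points to components as in the Pfaffian case \cite{MR,Spe}.

\begin{proposition}\label{prop:components}
Let $\omega=(\omega_1,\dots,\omega_N)$ be continuous definable $1$-forms on an open set $U_0\subset\R^d$, and $(X_a)$ a definable family of sets. There are $\eps>0$ and $B$ such that, if $X_a\subset U\subset U_0$ with $U$ open and $u:U\to\R^N$ is $\eps$-adapted, then $X_a\cap u^{-1}(0)$ has at most $B$ connected components.
\end{proposition}
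\begin{proof}
We use induction on $e=\max\dim X_a$. We may assume that each $X_a$ is a $C^1$ cell of dimension $e$ on which $\omega$ has constant rank $k$. By Cramer's rule, after a further decomposition and a renumbering, $|\omega|\le k\max_{i\le k}|\omega_i|$ on $TX_a$. If $k=e$, apply Proposition \ref{prop:rolle} to $(u_1,\dots,u_k)$.

If $k<e$, identify $X_a$ with $\R^e$ by a definable diffeomorphism. The set $X_a\cap u^{-1}(0)$ is a closed submanifold with tangent spaces $\ker\omega$. For $b\in\R^e$, each of its components has a point nearest to $b$ for the Euclidean distance, and so meets $X_{a,b}=\{p;\ p-b\perp\ker\omega_p\}$. The pairs $(p,b)$ with $p\in X_{a,b}$ form a set of dimension $e+k<2e$. Hence $\dim X_{a,b}<e$ for some $b$, and the induction hypothesis applies.
\end{proof}

\subsection{First integrals of Levinson systems.}

Let $\g\to0$ be a solution of a definable Levinson system, and set $\omega_i=dz_i-\Phi_i\,dt$. The next lemma is a $C^1$ linearization without non-resonance conditions. For analytic perturbations which decay in time, compare \cite{FW}.

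\begin{lemma}\label{lem:integrals}
There is $T$ such that, for each $\eps>0$, $(T,+\infty)$ is a finite union of open intervals $J$ with the following property: the graph of $\g$ over $J$ is the zero set of an $\eps$-adapted map $u:J\times(-\frac14,\frac14)^n\to\R^n$.
\end{lemma}
\begin{proof}
Let $\Lambda=\diag(\lambda_i)$ be the diagonal part of $D_z\Phi(t,0)$. For $A\subset\{1,\dots,n\}$, put $\lambda_A=\sum_{l\in A}\lambda_l$. Choose $T$ such that, on $[T,+\infty)$, $|\g|<\frac14$ and no $\lambda_i-\lambda_A$ changes sign. Set
\[
f(t,v)=\Phi(t,\g+v)-\Phi(t,\g)-\Lambda v,\qquad E(s,t)=\exp\int_t^s\Lambda .
\]
The $C^{n+1}$ norm of $f(t,\cdot)$ on $[-2,2]^n$ is bounded by an integrable function $\eta(t)$. Cover $(T,+\infty)$ by finitely many open intervals $J$ on which $\int_J\eta$ is small, and fix one of them.

Let $\mathcal B$ be the Banach space of functions $g(\zeta)$ on $[-1,1]^n$ having continuous mixed derivatives $\partial_Ag=(\prod_{l\in A}\partial_l)g$ for all $A$, with norm $\max_A\sup|\partial_Ag|$. Each $g\in\mathcal B$ is uniquely a sum
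\[
g=\sum_Ag^A,\qquad g^A(\zeta)=\int_0^{\zeta_A}g_A ,
\]
where $\zeta_A=(\zeta_l)_{l\in A}$, the integral is iterated, and $g_A$ is continuous on $[-1,1]^A$. Namely, $g_A(\zeta_A)=\partial_Ag(\zeta_A,0)$. The norm of $g$ is equivalent to $\max_A\sup|g_A|$. We extend $g_A$ to $\R^A$ by composing with the nearest point projection on the cube; this extends $g^A$ to $\R^n$.

For a continuous $g:J\to\mathcal B$ with integrable norm, put
\[
\mathcal I_ig(t,\zeta)=\sum_A\int_{t_{i,A}}^t e^{\int_s^t\lambda_i}\,g^A\bigl(s,E(s,t)\zeta\bigr)\,ds .
\]
Here $t_{i,A}$ is the left end of $J$ if $\lambda_i\le\lambda_A$, and the right end otherwise. Then
\[
(\mathcal I_ig)_A(t,\zeta)=\int_{t_{i,A}}^t e^{\int_s^t(\lambda_i-\lambda_A)}\,g_A\bigl(s,E(s,t)\zeta\bigr)\,ds ,
\]
and the exponential is at most $1$. Thus $\sup_J\|\mathcal I_ig\|\le C\int_J\|g\|$. Moreover, along any solution of $\zeta'=\Lambda\zeta$ in the cube, we have $(\mathcal I_ig)'=\lambda_i\mathcal I_ig+g$.

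The derivative $\partial_A$ of a composition $f(t,\zeta+h(\zeta))$ involves only the derivatives $\partial_{A'}h$ with $A'\subset A$. So $h\mapsto f(t,\mathrm{id}+h)$ sends the unit ball of $\mathcal B^n$ into $\mathcal B^n$, with norm and Lipschitz constant at most $C\eta(t)$. By contraction, the equations $h_i=\mathcal I_i\bigl(f_i(t,\mathrm{id}+h)\bigr)$ have a continuous solution $h:J\to\mathcal B^n$ of norm at most $C\int_J\eta$.

The map $P(t,\zeta)=\g(t)+\zeta+h(t,\zeta)$ sends solutions of $\zeta'=\Lambda\zeta$ to solutions of $z'=\Phi$. It is $C^1$, since its derivatives in $\zeta$ and along these solutions are continuous. Each $P(t,\cdot)-\g(t)$ is $C^1$-close to the identity, so $P(t,\cdot)$ is a diffeomorphism of the open cube onto a set containing $(-\frac14,\frac14)^n$. Fix $t_0\in J$ and define $u$ by $u(t,P(t,\zeta))=E(t_0,t)\zeta$. Then $u$ is constant along solutions, whence
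\[
du=E(t_0,t)\,(D_\zeta P)^{-1}\,\omega .
\]
As $E$ is diagonal and positive, $u$ is $\eps$-adapted. Each $u(t,\cdot)$ is injective, so it remains to subtract the value of $u$ on $\g$.
\end{proof}

\subsection{The proof.}

We use the following form of Wilkie's Theorem of the Complement, due to M. Karpinski and A. Macintyre \cite{KM}. Let $\mathcal W$ be a collection of subsets of the spaces $\R^d$ which contains the semialgebraic sets and is closed under finite intersections, products and linear bijections. Suppose that for each $Y\subset\R^d$ in $\mathcal W$:
\begin{itemize}
\item[(a)] the intersections of $Y$ with affine subspaces have a bounded number of connected components;
\item[(b)] there is $d'\ge d$ such that, for every $N$, $Y$ is the projection of the zero set of a $C^N$ function on $\R^{d'}$ whose graph is in $\mathcal W$.
\end{itemize}
Then $\mathcal W$ generates an o-minimal structure.

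\begin{proof}[Proof of Theorem \ref{th:levinson}]
Let $\Gamma$ be the graph of $\g$ over $(T,+\infty)$. Let $\mathcal W$ consist of the projections to $\R^d$ of the sets $X\cap(\Gamma^m\times\R^d)$, with $X$ definable and $m,d\ge0$. It contains $\Gamma$ and the definable sets, and has the required closure properties. It is also closed under projections.

Let $(X_a)$ be a definable family. Intersect its members with all the sets $\prod_{l\le m}\bigl(J_l\times(-\frac14,\frac14)^n\bigr)\times\R^d$, the ends of the intervals $J_l$ being new parameters. Apply Proposition \ref{prop:components} to this family and to the $m$ copies of $\omega$, and then Lemma \ref{lem:integrals} with the resulting $\eps$. We get a bound for the number of components of $X_a\cap(\Gamma^m\times\R^d)$. This gives (a).

In particular, $\Gamma$ meets each cell of a $C^N$ decomposition adapted to $\Phi$ in finitely many points and open arcs. These arcs are $C^N$, by the differential equation. So $\Gamma$ is a finite union of images of $C^N$ maps $\psi:\R\to\R^{1+n}$ with graphs in $\mathcal W$. Likewise, a definable $X\subset\R^D$ is a finite union of images of definable $C^N$ maps $\chi:\R^D\to\R^D$. The product, over all choices of these maps, of the squared Euclidean norms of
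\[
\bigl(\psi_1(s_1),\dots,\psi_m(s_m),y\bigr)-\chi(v)
\]
is a $C^N$ function of $(y,s,v)\in\R^{d+m+D}$ as required in (b).
\end{proof}

From now on $\SS$ is maximal, and $H$ denotes its Hardy field of germs at $+\infty$. By \cite{Spe}, $H$ is closed under exponentiation and integration. By Theorem \ref{th:levinson}, it contains the components of the solutions tending to $0$ of all definable Levinson systems. We write ``in $H$'' also for vectors and matrices.

\begin{corollary}\label{cor:linear}
If $A$ and $b$ are in $H$ and the off-diagonal entries of $A$ are integrable, then every solution of $u'=Au+b$ is in $H$.
\end{corollary}
\begin{proof}
By Gronwall's Lemma, $u\exp(-\int(1+|A|+|b|))$ tends to $0$. It solves a definable Levinson system.
\end{proof}

We will correct approximate solutions by the following classical argument.

\begin{lemma}\label{lem:shadow}
Let $\Lambda=\diag(\lambda_i)$ and $\rho>0$ lie in a common Hardy field, and let $\eta$ be integrable. Let $g(t,v)$ be continuous and $\eta(t)$-Lipschitz in $v$ for $|v|\le\rho(t)$, with $|g(t,0)|\le\eta\rho$. Then $v'=\Lambda v+g(t,v)$ has a solution with ultimately $|v|\le\rho$.
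\end{lemma}
\begin{proof}
Write the variation of constants formula for each $v_i/\rho$. Integrate from a large $T$ if $\lambda_i\le\rho'/\rho$, and from $+\infty$ otherwise. The kernels are bounded by $1$, so we get a contraction of the unit ball.
\end{proof}

\section{Linear systems over the Hardy field of a solution.}\label{sec:linear}

In Sections \ref{sec:linear} to \ref{sec:proof}, $\RR$ is polynomially bounded, definable means definable in $\RR$, $\g$ is non-oscillating and $L=L_\g$.

\subsection{Scales.}

The field $L$ is an elementary extension of $\RR$: a tuple satisfies a formula if and only if its values ultimately do. We write $\langle q\rangle$ for the definable closure of a tuple $q$, and independence refers to this closure. Since $L=\langle t,\g\rangle$, it has finite rank. If $q$ is independent, a definable identity which holds at $q$ holds near $q$. Also, for each $k$, a definable function at $q$ is $C^k$ on a ball about $q$, with radius and bounds for the derivatives in $\langle q\rangle$.

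We use polynomial boundedness through the following fact \cite[(2.12), (4.2)]{DL}. If $\OO$ is a convex subring of $L$ with maximal ideal $\mm$, and $K$ is maximal among the elementary substructures of $L$ contained in $\OO$, then $\OO=K\oplus\mm$. A strict chain of convex subrings thus gives a strict chain of elementary substructures. So there are finitely many convex subrings, and we may write them as
\[
\OO_0\subsetneq\dots\subsetneq\OO_r=L,\qquad\OO_j=L_j\oplus\mm_j,\qquad\R=L_0\subset\dots\subset L_r=L .
\]
For $j\ge1$, choose a positive $x_j\in L_j$ with $1/x_j\notin\OO_{j-1}$. For an arbitrary germ $g$, put
\[
\ord_jg=\sup\{\alpha\in\R;\ g=O(x_j^\alpha)\}.
\]
The order of a tuple or a matrix is the least order of its entries. On $L_j$, $\ord_j$ is a real valuation. In $L$, the sets $\OO_j$, $\OO_{j-1}$, $\mm_{j-1}$ and $\mm_j$ are given respectively by $\ord_j>-\infty$, $\ord_j\ge0$, $\ord_j>0$ and $\ord_j=+\infty$.

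\emph{Until the end of Section \ref{sec:proof}, the independent variable is $\tau=-\log x_1$, and $'$ means $d/d\tau$.} In this variable $L$ is still a Hardy field, and each of its infinitesimals is $O(e^{-\eps\tau})$ for some $\eps>0$. So an element of $L$ is integrable if and only if it is $o(1)$. If $\mu\in L$ tends to $+\infty$, then $(\mu^{-\eps})'\to0$, that is, $\mu'/\mu=o(\mu^\eps)$ for all $\eps>0$. With l'H\^opital's rule, this gives
\begin{equation}\label{eq:small}
\ord_jg'\ge\ord_jg\qquad\text{for }g\in\OO_j .
\end{equation}
Write $L_j=\langle s^j\rangle$ with $s^j$ independent. By \eqref{eq:small}, there is a definable map $F_j$ with
\begin{equation}\label{eq:residue}
(s^j)'\equiv F_j(s^j)\pmod{\mm_j}.
\end{equation}
We set $A_j=DF_j(s^j)$. We also let $A_\g=t'\,D_yF(t,\g)$ be the matrix of \eqref{V} in the variable $\tau$.

\subsection{Systems of real type.}

The substitution $u=Gv$ changes the matrix $A$ of a linear system into $G[A]=G^{-1}AG-G^{-1}G'$. We say that a matrix $A$ over $L$ is of \emph{real type} if, for some invertible $G$ over $L$, the off-diagonal entries of $G[A]$ are integrable. This property of the system does not depend on the independent variable.

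The next lemma follows the classical scheme of formal reduction \cite{Was}. We need a bound on $G$.

\begin{lemma}\label{lem:turrittin}
For each $k$ there is $C$ with the following property. Let $A$ be a $k\times k$ matrix over $L[i]$, with $|A|\le m$, where $m\in L$ and $m\ge e^\tau$. There is $G$ over $L[i]$ such that $|G^{\pm1}|\le m^C$ and $G[A]=\Lambda+o(1)$, with $\Lambda$ diagonal. If $A$ is real, we may assume that the non-real columns of $G$ come in conjugate pairs, and that the corresponding entries $\lambda$ of $\Lambda$ satisfy $\im\lambda\ne o(1)$.
\end{lemma}
\begin{proof}
We use induction on $k$. Call a quantity \emph{moderate} if it is bounded by a power of $m$ whose exponent depends only on $k$. Derivatives of moderate elements are moderate.

For a row vector $c$, put $\nabla c=c'+cA$. Take $c=\sum_{l<k}e^{l\tau}c_l$ with constant rows $c_l$. The matrix with rows $c,\nabla c,\dots,\nabla^{k-1}c$ is given by an $L[i]$-linear function of the $c_l$. This function is composed of a Vandermonde map and a unitriangular one, so it is moderate and has a moderate inverse. Thus the determinant of the matrix is a polynomial of degree $k$ in the $c_l$ which takes the value $1$ at a moderate point. By interpolation, its value at some point of $\{0,\dots,k\}^{k^2}$ has a moderate inverse. Hence a moderate substitution with moderate inverse turns the system into a scalar equation for $v=cu$, which we write
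\[
(\partial-a)^kv+b_2(\partial-a)^{k-2}v+\dots+b_kv=0 .
\]
Let $\mu=\max(1,|b_2|^{1/2},\dots,|b_k|^{1/k})$, which is moderate. With the unknowns $\mu^{-l}(\partial-a)^lv$, the matrix becomes $aI+\mu M$, where $M$ tends to a constant companion matrix $M_0$ of trace zero.

Suppose that $\mu$ is bounded. Then $\mu M$ is constant up to $O(e^{-\eps\tau})$. Put this constant in Jordan form, and apply $\diag(e^{-l\eta\tau})_l$ with $\eta>0$ small and rational. This gives the result.

Suppose that $\mu\to+\infty$. Then $M_0$ is not nilpotent, so it has at least two distinct eigenvalues. By a constant substitution, make $M_0$ block diagonal, with one block for each eigenvalue. Let $P_l(M)$ be the spectral projector of $M$ for the eigenvalues close to the $l$-th one of $M_0$. The matrix $G_1=\sum P_l(M)P_l(M_0)$ conjugates $M$ to a block diagonal matrix. It is a semialgebraic analytic function of $M$, equal to $I$ when $M$ is block diagonal. If the off-diagonal blocks of $M$ are $O(\mu^{-\alpha})$ with $\alpha\ge0$, then $G_1'=O(\mu^{-\alpha+1/2})$. After the substitution $G_1$, the off-diagonal blocks of the new $M$ are therefore $O(\mu^{-\alpha-1/2})$. By iteration, a substitution $I+o(1)$ makes them $O(\mu^{-N})$, for any given $N$. Now apply the induction hypothesis to the diagonal blocks of $\mu M$, with $e^\tau\mu$ in place of $m$. The off-diagonal blocks of the system become $O(\mu^{1-N}(e^\tau\mu)^{2C})$, with $C$ independent of $N$. This is $o(1)$ for large $N$, because $\mu\ge e^{\eps\tau}$.

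If $A$ is real, each step can be made compatible with conjugation. If a conjugate pair has $\im\lambda=o(1)$, replace its two columns by their real and imaginary parts.
\end{proof}

\begin{remark}\label{rk:gauge}
If $A$ is over $\OO_j$ with $j\ge1$, we get $G^{\pm1}$ over $\OO_j[i]$. If $A$ is constant, we may take for $G$ a constant matrix times $\diag(e^{-l\eta\tau})_l$. So, for $A$ over $L_{j-1}$ with $j\ge1$, and any $\eta>0$, we can have $\ord_jG^{\pm1}\ge-\eta$.
\end{remark}

\begin{lemma}\label{lem:sub}
Let $A$, $B$ and $M$ be matrices over $L$, with $A$ of real type, $M$ injective and $M'=AM-MB$. If $G$ is over $L[i]$ and $G[B]=\Lambda+o(1)$ with $\Lambda$ diagonal, then $\im\Lambda=o(1)$. In particular $B$ is of real type, and the matrix given by Lemma \ref{lem:turrittin} for $B$ is real.
\end{lemma}
\begin{proof}
After substitutions, we may assume that $A=\diag(a_l)+o(1)$ with $a_l$ real, and $B=\diag(\lambda_l)+o(1)$. Consider a minor $\Delta$ of $M$, with rows $I$ and columns $J$, such that all minors of the same size are $O(\Delta)$. The equation gives
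\[
\Delta'/\Delta=\sum_{l\in I}a_l-\sum_{l\in J}\lambda_l+o(1).
\]
The argument of $\Delta\in L[i]$ converges, so its derivative $\im(\Delta'/\Delta)\in L$ is $o(1)$. Hence $\sum_J\im\lambda_l=o(1)$. Gaussian elimination with complete pivoting provides such minors of all sizes, with nested sets of columns. Taking differences, we get $\im\lambda_l=o(1)$ for each $l$.
\end{proof}

\begin{lemma}\label{lem:start}
If $\g$ is not twisted, then $A_\g$ is of real type. If $A_\g$ is of real type, so is $A_r$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:turrittin} to $A_\g$, and suppose that the $l$-th column of $G$ is not real. The real parts of the differences of the entries of $\Lambda$ have constant signs, and $G[A_\g]-\Lambda$ is integrable. By Levinson's Theorem \cite[Theorem 1.3.1]{Eas}, the transformed system has a solution $v=(e_l+o(1))\exp\int\lambda_l$. For the real solution $u=Gv+\overline{Gv}$, the $l$-th coordinate of $G^{-1}u$ is $(1+o(1))\exp\int\lambda_l$. Its argument tends to $\pm\infty$, so $\g$ is twisted.

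For the second assertion, write $x_1$, $t$ and $\g$ as definable functions of $s^r$. Note that \eqref{eq:residue} is exact for $j=r$. Let $M$ be the matrix of the forms $(dx_1,\ d\g-F\,dt)$ in the coordinates $s^r$. Taking Lie derivatives along $F_r$, and using $x_1'=-x_1$ and $\g'=t'F$, we get
\[
M'+MA_r=\diag(-1,A_\g)\,M .
\]
Since $s^r\in\langle t,\g\rangle$, the map $s^r\mapsto(t,\g)$ is an immersion at $s^r$. So the kernel of $d\g-F\,dt$ is spanned by $F_r$, on which $dx_1$ does not vanish. Thus $M$ is injective, and Lemma \ref{lem:sub} applies.
\end{proof}

\section{Uniformization at one scale.}\label{sec:charts}

We fix $j\in\{1,\dots,r\}$ and write $x=x_j$, $\ord=\ord_j$ and $s=s^{j-1}$. The tuple $s$ is empty if $j=1$. We will use often that an element of $L$ of order $\ge0$ is the sum of an element of $L_{j-1}$ and an element of positive order.

\subsection{Charts.}

\begin{definition}
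Let $q$ be a tuple in $L_j$ with real weights $\beta_i$, having $x$ as a coordinate of weight $\ge1$. A \emph{perturbation} of $q$ is a tuple $\tilde q$ of germs, not necessarily continuous, with $\ord(\tilde q_i-q_i)>\beta_i$ for all $i$. We say that $q$ is a \emph{chart} if each perturbation lies ultimately in each definable set which contains $q$.
\end{definition}

Since perturbations can be chosen pointwise, such a set ultimately contains the whole box $\{|y_i-q_i|\le x^{\beta_i+\eta}\}$, for each $\eta>0$. In particular a chart is independent. It remains a chart if we raise the weights.

\begin{lemma}\label{lem:cauchy}
Let $q$ be a chart, $\tilde q$ a perturbation and $\varphi$ a definable function at $q$. Then $\ord\varphi(\tilde q)=\ord\varphi(q)$, and
\begin{align*}
\ord\partial_i\varphi(q)&\ge\ord\varphi(q)-\beta_i,\\
\ord\bigl(\varphi(\tilde q)-\varphi(q)\bigr)&\ge\ord\varphi(q)+\min_i\bigl(\ord(\tilde q_i-q_i)-\beta_i\bigr).
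\end{align*}
\end{lemma}
\begin{proof}
Inequalities between $|\varphi|$ and rational powers of the coordinate $x$ are definable, and $\tilde x/x\to1$. This proves the equality. The Mean Value Theorem on the segment from $q$ to $q+x^{\beta_i+\eta}e_i$, with $\eta\to0$, gives the first inequality. On the segment from $q$ to $\tilde q$, it gives the second.
\end{proof}

The tuple $(s,x)$ with weights $(0,1)$ is a chart. Indeed, nonzero elements of $L_{j-1}$ have order $0$. So a perturbation $\tilde s$ lies in every definable set containing $s$, and $\varphi(\tilde s)/\varphi(s)\to1$ whenever $\varphi(s)\ne0$. Then $\tilde x$, like $x$, is positive and smaller than all these $|\varphi(\tilde s)|$. We conclude by cell decomposition.

Given a chart $q$ and $K=\langle q\rangle$, the \emph{width} of $g\in\OO_j$ over $K$ is
\[
w(g)=\sup\{\ord(g-c);\ c\in K\}.
\]
We say that the chart is \emph{dense} if all widths are infinite.

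\begin{lemma}\label{lem:extend}
Let $q$ be a chart with weights $\beta_i$. Let $z\in L_j$ have finite width $\nu$ over $\langle q\rangle$, and $\ord z\ge\nu-\kappa$. Then $(q,z)$ is a chart, with weights $\beta_i+\kappa$ and $\nu$.
\end{lemma}
\begin{proof}
Let $(\tilde q,\tilde z)$ be a perturbation and $c=\varphi(q)\in\langle q\rangle$. Since $\ord(z-c)\le\nu$, we have $\ord c\ge\ord(z-c)-\kappa$. By Lemma \ref{lem:cauchy}, $\varphi(\tilde q)-c$ has larger order than $z-c$, and so has $\tilde z-z$. Hence $\tilde z-\varphi(\tilde q)$ and $z-c$ have ultimately the same sign. We conclude by cell decomposition.
\end{proof}

The next lemma reduces approximate definable relations to linear ones. Let $q$ be a chart containing $s$, and suppose that $K=\langle q\rangle$ has the same value group as $L_j$. Then
\begin{equation}\label{eq:immediate}
\text{for each nonzero $g\in L_j$ there is $c\in K$ with $\ord(g-c)>\ord g$.}
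\end{equation}
For $\nu\in\R$, consider the $L_{j-1}$-vector space
\[
V_\nu=\{g\in\OO_j;\ w(g)\ge\nu\}\,/\,\{g\in\OO_j;\ w(g)>\nu\}.
\]

\begin{lemma}\label{lem:orth}
If $z_1,\dots,z_e\in L_j$ have linearly independent classes in $V_\nu$, then $z_e$ has width $\nu$ over $\langle q,z_1,\dots,z_{e-1}\rangle$. In particular $V_\nu$ has finite dimension.
\end{lemma}
\begin{proof}
We use induction on $e$, the case $e=1$ being clear. Put $z=(z_1,\dots,z_{e-1})$. After a translation by elements of $K$, we have $\ord z\ge\nu-\kappa$ with $\kappa$ arbitrarily small. By the induction hypothesis and Lemma \ref{lem:extend}, $z$ is therefore independent over $K$, and any $\tilde z$ with $\ord(\tilde z-z)>\nu$ has the same type over $K$.

We first show that each $K$-definable set $Y\ni z$ contains a ball about $z$ whose radius $\rho\in L_j$ has order $<\nu$. Otherwise, a nearest point $z^*$ of the boundary $\partial Y$ satisfies $\ord(z^*-z)\ge\nu$. By \eqref{eq:immediate}, $\ord(z^*-c-z)>\nu$ for some $c\in K^{e-1}$. Then $z^*-c$ has the type of $z$, but lies in the nowhere dense $K$-definable set $\partial Y-c$. This is impossible.

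Suppose now that $\ord(z_e-\varphi(z))>\nu$ for a $K$-definable $\varphi$. Using \eqref{eq:immediate}, choose an open $Y\ni z$ on which $\varphi$ is $C^2$, and each of its derivatives of order $1$ or $2$ is zero or within a factor $2$ of a constant of $K$. The Mean Value Theorem gives $|D^2\varphi|=O(|D\varphi|/\rho)$ on the ball. Take $b\in K^{e-1}$ with $2\ord(z-b)>\nu+\ord\rho$. Then $b$ is in the ball. With $c=D\varphi(b)\in K^{e-1}$, Taylor's formula gives
\[
\varphi(z)=\varphi(b)+\sum c_l(z_l-b_l)+R,\qquad\text{where }R=0\text{ or }\ord R>\nu+\ord c .
\]
Hence $w(z_e-\sum c_lz_l)>\nu+\min(0,\ord c)$. Divide this combination by a coefficient of least order, and replace each coefficient by its residue in $L_{j-1}$. We obtain a nontrivial relation in $V_\nu$, a contradiction.

The last assertion follows because $L_j$ has finite rank.
\end{proof}

\subsection{Reduced charts.}

\begin{definition}
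A chart $q$ is \emph{reduced} if it consists of blocks $z^0=s$, $z^1=x$, $z^2,\dots,z^m$, with one weight $\beta_k$ for each block and $\beta_0\ge0$, and if there are definable maps
\[
\Phi_0=F_{j-1}(s),\qquad\Phi_k=B_k(s)z^k+f_k(z^0,\dots,z^{k-1})\quad(k\ge1)
\]
such that, with $r_k=(z^k)'-\Phi_k(q)$,
\begin{equation}\label{eq:reduced}
\ord r_k>\beta_k,\qquad\ord\frac{\partial\Phi_k}{\partial z^l}(q)>\beta_k-\beta_l\quad\text{for }l<k .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:unif}
There is a dense reduced chart with rational weights.
\end{proposition}
\begin{proof}
By \eqref{eq:small} and \eqref{eq:residue}, the chart $(s,x)$ is reduced, with $\beta_1=1$ and $\beta_0>0$ small. Since $L_j$ has finite rank, it suffices to extend any reduced chart $q$ which is not dense. At the end, we can raise the weights slightly to rational values, because the inequalities \eqref{eq:reduced} are strict. Put $K=\langle q\rangle$.

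\begin{claim}\label{cla:block}
There are $e\ge1$, $\nu\in\R$ and $\eps'>0$ such that, for every $\kappa>0$, there is $z\in L_j^e$ with $\ord z\ge\nu-\kappa$ and the following properties. Each $z_l$ has width $\nu$ over $\langle q,z_1,\dots,z_{l-1}\rangle$, and
\[
\ord(z'-Bz-f)\ge\nu+\eps'
\]
for some $B$ over $L_{j-1}$ and some $f\in K^e$.
\end{claim}
\begin{proof}
If the order $\nu$ of some nonzero $z\in L_j$ is not in the value group of $K$, take this $z$, with $f=0$ and $B$ the residue of $z'/z$.

Otherwise, let $\nu$ be a finite width, so that $V_\nu\ne0$. Choose $\eps>0$ with $\ord r_k\ge\beta_k+\eps$ for all $k$. By the chain rule and Lemma \ref{lem:cauchy},
\begin{equation}\label{eq:almost}
\text{for each $c\in K$ there is $c^*\in K$ with }\ord(c'-c^*)\ge\ord c+\eps .
\end{equation}
Let $z\in L_j^e$ represent a basis of $V_\nu$, with $\ord z>\nu-\eps$. Lemma \ref{lem:orth} gives the condition on the widths. There are $c\in K^e$ with $\ord(z-c)$ arbitrarily close to $\nu$ and $\ord c\ge\ord z$. Writing $z'=c'+(z-c)'$, we see from \eqref{eq:small} and \eqref{eq:almost} that $w(z_l')\ge\nu$ for each $l$. Expressing these classes in the basis, we get $z'=Bz+f+R$ with $\ord R>\nu$.

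Finally, replace $z$ by $z-c$ with $c$ as above, and $f$ by $f+Bc-c^*$. The new remainder has order at least $\min(\ord R,\ord z+\eps)$. This bound is larger than $\nu$ and does not depend on $c$.
\end{proof}

Take $\kappa$ small and add the block $z$ of the claim, with $\Phi_{m+1}=Bz+f$. Give it the weight $\nu+e\kappa$, and raise all former weights by $(e+2)\kappa$. By Lemma \ref{lem:extend}, applied $e$ times, this is a chart. For small $\kappa$, the former inequalities \eqref{eq:reduced} persist, and $\nu+\eps'>\nu+e\kappa$. Since $z$ and $f$ have order at least $\nu-\kappa$, Lemma \ref{lem:cauchy} for the former chart gives
\[
\ord\frac{\partial\Phi_{m+1}}{\partial z^l}\ge\nu-\kappa-\beta_l>(\nu+e\kappa)-\bigl(\beta_l+(e+2)\kappa\bigr).
\]
So the new chart is reduced.
\end{proof}

Fix such a chart $q$. Let $W$ be the diagonal matrix equal to $x^{\beta_k}$ on the $k$-th block, and let $B=\diag(A_{j-1},B_1(s),\dots,B_m(s))$. By density, we may add to each $\Phi_k$ a definable function of $q$ which approximates $r_k$ to order $N$. For large $N$ we get a definable vector field $\Phi^N$ such that
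\begin{equation}\label{eq:PhiN}
\ord\bigl(q'-\Phi^N(q)\bigr)\ge N,\qquad\ord\bigl(W^{-1}D\Phi^N(q)W-B\bigr)\ge\eps_0,
\end{equation}
with $\eps_0>0$ independent of $N$. The second inequality follows from \eqref{eq:reduced} and Lemma \ref{lem:cauchy}.

\begin{proposition}\label{prop:descent}
If $A_j$ is of real type, then so are $A_{j-1}$ and all the $B_k(s)$.
\end{proposition}
\begin{proof}
Put $y=s^j$ and write $q=\pi(y)$ with $\pi$ definable. Choose a definable map $a$ with $\ord(a(q)-y)\ge N$, and let $M=Da(q)$. Below, $C$ denotes constants independent of $N$. By Lemma \ref{lem:cauchy}, the first and second derivatives of $a$ at $q$ have order at least $-C$. The same holds for those of $F_j$ and $\pi$ on a ball of radius $x^C$ about $y$. By \eqref{eq:small}, \eqref{eq:residue} and \eqref{eq:PhiN}, the definable maps
\[
Da\cdot\Phi^N-F_j\circ a\qquad\text{and}\qquad\pi\circ a-\mathrm{id}
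\]
have order at least $N-C$ at $q$. By Lemma \ref{lem:cauchy}, so have their derivatives. The first map gives
\[
M'=A_jM-M\,D\Phi^N(q)+E,\qquad\ord E\ge N-C .
\]
The second shows that $M$ has a left inverse $M^-$ of order at least $-C$.

By Remark \ref{rk:gauge} and Lemma \ref{lem:sub}, $A_j$ is made diagonal up to $o(1)$ by a matrix invertible over $\OO_j$. So $A_j+EM^-$ is of real type for large $N$, and Lemma \ref{lem:sub} applies to $D\Phi^N(q)$. Let $G$ be block diagonal, with blocks given by Remark \ref{rk:gauge} for those of $B$, and $\ord G^{\pm1}>-\eps_0/2$. By \eqref{eq:PhiN},
\[
(WG)[D\Phi^N(q)]=G[B]-W^{-1}W'+o(1).
\]
Hence the diagonal entries of $G[B]$ have imaginary parts $o(1)$, and $G$ is real.
\end{proof}

\section{Proof of Theorem \ref{th:main}.}\label{sec:proof}

Suppose that $A_\g$ is of real type. Fix a dense reduced chart at each scale. By Lemma \ref{lem:start} and Proposition \ref{prop:descent}, all the $A_j$ and all the matrices $B_k(s)$ are of real type. We regard $H$ as a field of germs in $\tau$. We prove by increasing induction on $j\ge1$ the property
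\begin{equation}\label{Pj}\tag{$P_j$}
\text{for all $g\in\OO_j$ and all $N$, there is $\bar g\in H$ with $\ord_j(g-\bar g)\ge N$.}
\end{equation}
We do not assume that $L$ and $H$ lie in a common Hardy field.

Under \eqref{Pj}, we can approximate $g$ and $g'$ simultaneously. Indeed, if $h\in H$ approximates $g'$ to high order, then $g+\int_\tau^\infty(g'-h)$ approximates $g$ and is a primitive of $h$, so it belongs to $H$.

\begin{lemma}\label{lem:flat}
Assume \eqref{Pj} and put $x=x_j$. Let $p\in\OO_j^d$ and let $\Phi(\tau,y)$ be an $\SS$-definable vector field. Suppose that, for some $C$, $\Phi$ is continuous on $\{|y-p|<x^C\}$, and that its $y$-derivatives of orders $1,\dots,d+1$ are continuous and bounded by $x^{-C}$ there. Suppose that $A=D_y\Phi(\tau,p)$ is over $\OO_j$ and of real type. Then each solution $\bar p$ of $y'=\Phi$ with $\ord_j(\bar p-p)=+\infty$ is in $H$.
\end{lemma}
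\begin{proof}
Let $G$ be invertible over $\OO_j$, with $G[A]$ diagonal up to $o(1)$. Take $M$ large, and then $a,\bar x,\bar G$ in $H$ which approximate $p,x,G$ and their derivatives to an order much larger than $M$. Substitute $y=a+\bar x^M\bar Gz$. For $|z|<3$, the new Jacobian matrix is $G[A]-M(\bar x'/\bar x)I+O(x)$, and the derivatives of orders $2,\dots,d+1$ are $O(x)$. This is a Levinson system, in which $\bar p$ tends to $0$. Theorem \ref{th:levinson} applies.
\end{proof}

Now fix $j$, assume $(P_{j-1})$ if $j\ge2$, and use the notation of Section \ref{sec:charts}. For any $\eta>0$, there is a real block diagonal matrix $G=\diag(G_k)$ such that $G[B]$ is diagonal up to $o(1)$ and $\ord G^{\pm1}\ge-\eta$. There is also $\bar G=\diag(\bar G_k)$ in $H$ with $\ord\bar G^{\pm1}\ge-\eta$, such that $\bar G[B]$ has integrable off-diagonal entries. Indeed, take $\bar G=G$ if $j=1$, and use $(P_{j-1})$ otherwise (see Remark \ref{rk:gauge}).

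\begin{claim}\label{cla:perturb}
The chart $q$ has a perturbation $\bar q$ in $H$.
\end{claim}
\begin{proof}
We construct its blocks in order. If $j\ge2$, we look for a solution $\bar s=s+G_0v$ of $\bar s'=F_{j-1}(\bar s)$. The equation for $v$ is
\[
v'=G_0[A_{j-1}]v-G_0^{-1}r_0+G_0^{-1}\bigl(F_{j-1}(s+G_0v)-F_{j-1}(s)-A_{j-1}G_0v\bigr).
\]
Here $G_0^{\pm1}$, and the bounds for the derivatives of $F_{j-1}$ near $s$, have order $\ge0$. So Lemma \ref{lem:shadow} applies in $L$, with $\rho=x^\alpha$ for a rational $\alpha$ between $\beta_0$ and $\ord r_0$. We get $\bar s$ with $\ord(\bar s-s)>\beta_0\ge0$. Then $\ord_{j-1}(\bar s-s)=+\infty$, so $\bar s$ is in $H$ by Lemma \ref{lem:flat}.

Let $k\ge1$, and suppose that $\bar z^0,\dots,\bar z^{k-1}$ are constructed. By \eqref{eq:reduced}, Lemma \ref{lem:cauchy} and the Mean Value Theorem, $z^k$ solves the linear system
\[
u'=B_k(\bar s)u+f_k(\bar z^0,\dots,\bar z^{k-1})
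\]
up to an error of order $>\beta_k$. Also $\ord(B_k(\bar s)-B_k(s))>0$. Take $\eta$ small and put $u=z^k+G_kv$. Lemma \ref{lem:shadow} gives an exact solution $\bar z^k$ with $\ord(\bar z^k-z^k)>\beta_k$. The off-diagonal entries of $\bar G_k[B_k(\bar s)]$ are integrable, so $\bar z^k$ is in $H$ by Corollary \ref{cor:linear}.
\end{proof}

\begin{claim}\label{cla:Pj}
Property \eqref{Pj} holds.
\end{claim}
\begin{proof}
Choose $0<\eps<\eps_0$ with $\ord(\bar z^k-z^k)\ge\beta_k+4\eps$ for all $k$, and take $\eta=\eps/4$. The coordinate $\bar x$ of $\bar q$ satisfies $\bar x/x\to1$. Let $\bar W$ be defined as $W$, with $\bar x$ in place of $x$. In the system $y'=\Phi^N(y)$, substitute
\[
y=\bar q+\bar x^{2\eps}\,\bar W\bar G\,\zeta,\qquad|\zeta|<3 .
\]
These points $y$ are perturbations of $q$, with $\ord W^{-1}(y-q)\ge2\eps-\eta$.

By \eqref{eq:PhiN} and Lemma \ref{lem:cauchy}, $\bar W^{-1}D\Phi^N(y)\bar W=B+O(x^\eps)$. So the new Jacobian matrix is the sum of $\bar G[B]$, a diagonal matrix and a term of positive order. The same lemma, applied repeatedly to the entries of $D\Phi^N$, shows that the $l$-th $\zeta$-derivatives of the new system have order at least $2\eps(l-1)-(l+1)\eta$. This is positive for $l\ge2$. Thus we have an $\SS$-definable Levinson system.

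In these coordinates, $q$ is a curve $\zeta_0\to0$. It solves the system up to an error of order at least $N-C$, with $C$ independent of $N$. Apply Lemma \ref{lem:shadow} to $v=\zeta-\zeta_0$, this time in $H$, with $\rho=\bar x^{N-C-1}$. We get an exact solution tending to $0$, which is in $H$ by Theorem \ref{th:levinson}.

So $q$ is approximated by $H$ to every order. The same holds for the elements of $\langle q\rangle$ by Lemma \ref{lem:cauchy}, and for those of $\OO_j$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If (2) holds, each curve $Pu$ is definable in $\SS$ and cannot spiral. So (1) and (2) are exclusive. If $\g$ is not twisted, $A_\g$ is of real type by Lemma \ref{lem:start}. It remains to deduce (2) and the last assertion from this property.

By Claim \ref{cla:Pj}, $(P_r)$ holds. The tuple $s^r$ is an exact solution of $y'=F_r(y)$, so it is in $H$ by Lemma \ref{lem:flat}. Hence $L\subset H$. By Corollary \ref{cor:linear}, the solutions of $u'=A_\g u$ are in $H$. If $F$ is $C^{n+1}$, Lemma \ref{lem:flat} also applies to $p=\g$ and $\Phi=t'F(t,y)$, since the radius and the bounds it requires can be taken in $L=\OO_r$. So the solutions having flat contact with $\g$ are in $H$.

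Finally, $t$ is an $\SS$-definable function of $\tau$. Therefore all these germs are also definable as functions of $t$.
\end{proof}

\section{Pairs with flat contact - Examples.}\label{sec:examples}

The proof shows that alternative (2) holds exactly when \eqref{V} is of real type. We use this criterion, first to replace the Hardy field in \cite[Theorem 1.3]{LMS} by an o-minimal structure. Here $F$ is only $C^1$.

\begin{corollary}\label{cor:pairs}
Let $\RR$ be polynomially bounded and $n=2$. Let $\g$ have regular separation, and let $\delta\ne\g$ have flat contact with $\g$. Then either $\g$ and $\delta$ are interlaced, that is, the argument of $\delta-\g$ tends to $\pm\infty$, or both are definable in every maximal o-minimal expansion of $\RR$.
\end{corollary}
\begin{proof}
We use the variable $\tau$ of $L_\g$. The difference $u=\delta-\g$ solves $u'=(A_\g+E)u$. Since $D_yF$ is continuous and definable, $|E|$ is smaller than each positive element of $L_\g$. The same holds for the difference of the variational matrices of $\g$ and $\delta$.

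Suppose that $A_\g$ is not of real type. Lemma \ref{lem:turrittin} gives, after taking real and imaginary parts, a real $G$ with
\[
G[A_\g]=\begin{pmatrix}a&-b\\b&a\end{pmatrix}+o(1),\qquad b\ne o(1).
\]
The argument of $G^{-1}u$ has derivative $b+o(1)$, so it tends to $\pm\infty$. Now $G$ is the product of a convergent orthogonal matrix and a triangular matrix with positive diagonal, and the latter changes arguments by less than $\pi$. So $\g$ and $\delta$ are interlaced.

If they are not interlaced, $A_\g$ is thus of real type. By \cite[Theorem 1.3]{LMS}, $(\g,\delta)$ is a non-oscillating solution of the product of two copies of \eqref{SF}. The same substitution makes both blocks of its variational matrix diagonal up to integrable terms. So $(\g,\delta)$ satisfies alternative (2).
\end{proof}

\begin{example}
Let $\g$ be a trajectory of the Euclidean gradient of a real analytic function, converging to a point. By the recent theorem of Y. Ding \cite[Theorem 1.2]{Din}, it does not oscillate with respect to subanalytic sets. The matrix $A_\g$ is symmetric, so it is diagonalized by an orthogonal matrix $G$ over the real closed field $L_\g$. Since $G$ is bounded, $G'$ is integrable, and $A_\g$ is of real type. Combined with that theorem, Theorem \ref{th:main} puts the germs of all these trajectories, and of their linearized flows, in one o-minimal structure.
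\end{example}

\begin{example}
Consider an analytic system $x^{p+1}dy/dx=F(x,y)$ near $0\in\R^{1+n}$, where $D_yF(0,0)$ has distinct real eigenvalues. Let $y(x)\to0$ be a solution with an asymptotic power series as $x\to0^+$, and let $J$ be the truncation of this series at order $p+1$. Let $G(x)$ be an analytic matrix which diagonalizes $D_yF(x,J(x))$. The substitution $y=J+x^{p+1}Gz$, $t=1/x$, gives a Levinson system in which $z\to0$.

By Theorem \ref{th:levinson}, all these solutions are definable in any maximal o-minimal expansion of $\R_{an}$. Here non-oscillation is a conclusion, and nothing is assumed about Stokes phenomena. For $n\ge3$ these systems are outside the scope of the main theorem of \cite{RSS}, which requires nonzero eigenvalues with distinct arguments.
\end{example}

\end{document}
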